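\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Free boundary CMC annuli via a Neumann eigenvalue]{Free boundary CMC annuli in $\Sp^3$ and $\Hy^3$\\ via a Neumann eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}
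\keywords{constant mean curvature, free boundary, spherical curvature lines, nodoid, Sturm--Liouville problem}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cerezo, Fern\'andez and Mira on non-rotational free boundary annuli of constant mean curvature $H$ in geodesic balls of $\Sp^3$ ($H\geq 0$) and $\Hy^3$ ($H>1$), embeddedness statements included. The rotational annuli from which these surfaces bifurcate are located by the principal eigenvalue of a Neumann problem on an interval, and two immediate bounds for its Rayleigh quotient yield all the required periods. The same argument gives embedded examples in $\Hy^3$ for every $H>0$.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{Historical introduction}

Tori of constant mean curvature (CMC) are flexible when immersed and rigid when embedded. Wente \cite{W0} found immersed ones in $\R^3$, whereas the embedded ones in $\Sp^3$ are all rotational, by the work of Brendle \cite{B} and Andrews--Li \cite{AL}. For surfaces with boundary, the part of tori is played by \emph{free boundary} annuli in a geodesic ball $\bB$. These are compact annuli in $\bB$ whose boundary lies on $\partial\bB$ and which meet $\partial \bB$ there at a right angle.

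The case of disks was settled by Nitsche \cite{N} and Ros--Souam \cite{RS}: only umbilic ones occur. Annuli need not be rotational. In a Euclidean ball this was shown by Wente \cite{W2} for immersed CMC annuli, by Fern\'andez, Hauswirth and Mira \cite{FHM} for immersed minimal annuli, and by Cerezo, Fern\'andez and Mira \cite{CFM1} for embedded CMC annuli. The last three authors then treated balls of $\Sp^3$ and $\Hy^3$ in \cite{CFM2}, and Cerezo \cite{C} added immersed minimal examples in $\Hy^3$. In the opposite direction, Parise--Zhu and, independently, Chodosh--Gianocca have recently proved the uniqueness of the critical catenoid among embedded free boundary minimal annuli in a Euclidean ball; see \cite{PZ}, which also deals with spherical caps.

\subsection{Main results}

This paper gives a simpler proof of the two main theorems of \cite{CFM2}. Fix $H\geq 0$ and $\ep=\pm1$ with $H^2+\ep>0$. Write $\M^3(1)=\Sp^3\subset\R^4$ and $\M^3(-1)=\Hy^3\subset\mathbb{L}^4$, let $\be_1,\dots,\be_4$ be the canonical basis, and put $\bS=\M^3(\ep)\cap\{x_3=0\}$. A curve is called \emph{spherical} when some totally umbilic surface contains it.

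\begin{theorem}[\cite{CFM2}]\label{th:1}
There is a non-empty open interval $\cJ=\cJ(H,\ep)\subset(0,1)$ with the following property. To each fraction $q=m/n\in\cJ$, written in lowest terms, there corresponds a real analytic family $\A_q(\eta)$, $0\leq\eta<\eta_0(q)$, of compact immersed annuli in $\M^3(\ep)$ such that:
\begin{enumerate}
\item The mean curvature of $\A_q(\eta)$ is $H$, and $\A_q(\eta)$ is free boundary in a geodesic ball $\bB(q,\eta)$ with center $\be_4$.
\item The reflection in $\bS$ preserves $\A_q(\eta)$.
\item $\bS\cap\A_q(\eta)$ is a closed geodesic of the annulus, and its rotation index in $\bS$ is $-m$.
\item $\A_q(0)$ covers $m$ times a compact embedded piece of a Delaunay surface.
\item For $\eta>0$ the annulus is not rotational. Its full symmetry group is the prismatic group of order $4n$ generated by the reflections in $\bS$ and in $n>1$ equiangular totally geodesic surfaces orthogonal to $\bS$.
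\item One of the two foliations of $\A_q(\eta)$ by curvature lines consists of spherical curves and includes both boundary curves.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{CFM2}]\label{th:2}
If $\ep=-1$, then $1/n\in\cJ$ for all $n\geq2$. If $\ep=1$ and $H\geq1/\sqrt3$, then $1/2\in\cJ$. Whenever $1/n\in\cJ$, the annuli $\A_{1/n}(\eta)$ with small $\eta$ are embedded.
\end{theorem}

Proposition \ref{pro:range} describes $\cJ$ more precisely. The proof also reaches beyond the range of \cite{CFM2}: it produces embedded examples in $\Hy^3$ for all $H>0$, and in $\Sp^3$ for $H$ slightly below $1/\sqrt3$ (Theorem \ref{th:3}).

\subsection{Organization of the paper and sketch of the proof}

The general plan is due to \cite{FHM,CFM1,CFM2}. One works with the CMC surfaces with spherical curvature lines described by Wente \cite{W1}, which are governed by a quartic polynomial, and deforms a rotational surface by splitting a double root of the quartic. The $u$-th curvature line lies on a sphere, and the surface is orthogonal to that sphere when a certain function $\beta(u)$ vanishes. The difficulty is to make $\beta$ vanish exactly at the boundary of a free boundary rotational piece while prescribing the period $q$.

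In \cite{CFM1,CFM2}, $\beta$ is controlled by separating variables in a nonlinear Hamiltonian system. This is followed in \cite{CFM2} by a study of the boundary of a parameter region, including a rescaling at a corner. We replace all of this by the observation that on a rotational surface
\[
\beta=-\frac{g'}{2wg},
\]
where $w^{-2}(du^2+dv^2)$ is the metric and $g$ solves a \emph{linear} Sturm--Liouville equation. Orthogonality becomes a Neumann condition. The principal eigenvalue satisfies it, is automatically non-degenerate, and is estimated by its Rayleigh quotient.

The equation for $g$ is a Fourier mode of the Jacobi equation. Looking for bifurcations of Delaunay surfaces in such modes is a familiar idea, see Mazzeo--Pacard \cite{MP}. A similar passage from a Robin to a Neumann condition is used for the Steklov problem in \cite{PZ}. We use no result of the papers mentioned so far. Apart from basic surface theory and ordinary differential equations, we need only Puiseux's theorem.

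Section \ref{sec:prelim} fixes the notation. Section \ref{sec:sol} constructs the deformation and proves the formula for $\beta$. Section \ref{sec:rot} finds the free boundary rotational pieces, by one argument instead of the five cases in the appendix of \cite{CFM2}, and estimates the eigenvalue. Theorems \ref{th:1} and \ref{th:2} are proved in Section \ref{sec:proof}. Section \ref{sec:comp} contains complements that are not needed for them.

\subsection{Open problems}

The interval $\cJ$ is the interior of the range of an analytic function $\Theta_0$ of one variable, defined in \eqref{theta0}. We do not know whether $\Theta_0$ is monotone when $\ep=-1$. When $\ep=1$, it would be interesting to find all the values of $H$ for which $1/2\in\cJ$.

\section{Preliminaries}\label{sec:prelim}

We write $\ip{\,}{}=dx_1^2+dx_2^2+dx_3^2+\ep\,dx_4^2$, so that $\ip xx=\ep$ on $\M^3(\ep)$, with $x_4>0$ if $\ep=-1$. We set $\mu=\sqrt{H^2+\ep}$. Analytic means real analytic.

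\subsection{Spherical curvature lines}

Let $W(u,v)$ be a positive analytic solution, on a strip $|u|<L$, of
\begin{equation}\label{gauss}
W\Delta W-|\nabla W|^2=\mu^2-W^4 .
\end{equation}
This is a sinh-Gordon equation for $\log(W/\sqrt\mu)$. It is the Gauss equation of the forms
\[
I=W^{-2}(du^2+dv^2),\qquad II=H\,I+du^2-dv^2,
\]
which always satisfy the Codazzi equation. So $W$ determines, up to congruence, an immersion $\psi$ into $\M^3(\ep)$ with mean curvature $H$. The coordinate curves are curvature lines, with principal curvatures $\kappa_1=H+W^2$ and $\kappa_2=H-W^2$. The unit normal $N$ and the unit vectors $E_1=W\psi_u$, $E_2=W\psi_v$ satisfy
\begin{equation}\label{frame}
\begin{aligned}
(E_1)_u&=W_v\psi_v+(\kappa_1N-\ep\psi)/W, &\quad (E_1)_v&=-W_u\psi_v, &\quad N_u&=-\kappa_1\psi_u,\\
(E_2)_v&=W_u\psi_u+(\kappa_2N-\ep\psi)/W, & (E_2)_u&=-W_v\psi_u, & N_v&=-\kappa_2\psi_v .
\end{aligned}
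\end{equation}
The next criterion is classical; see \cite{W1,CFM2}.

\begin{lemma}\label{lem:sph}
Suppose that
\begin{equation}\label{ric}
W_u=-\alpha(u)-\beta(u)W^2 .
\end{equation}
Then $M=E_1-\alpha\psi-\beta(N+H\psi)$ depends only on $u$, and every curve $v\mapsto\psi(u,v)$ is spherical.
\end{lemma}

\begin{proof}
By \eqref{frame}, $M_v=(-W_u-\alpha-\beta W^2)\psi_v=0$. The curve therefore lies in the hyperplane $\ip{x}{M}=-\ep(\alpha+H\beta)$. This hyperplane is transverse to $\M^3(\ep)$ because $\ip{M}{E_1}=1$, so it cuts out a totally umbilic surface.
\end{proof}

\subsection{Rotational surfaces}

Let $\cI=(\sqrt H,\infty)$ if $\ep=1$, and $\cI=(\sqrt{H+1},\infty)$ if $\ep=-1$. For $c\in\cI$ define $\nu=\nu(c)>0$ by
\begin{equation}\label{nu}
\nu^2=\frac{(c^2-H)^2+\ep}{c^2}=c^2+\frac{\mu^2}{c^2}-2H .
\end{equation}
Let $w=w(u;c)$ be the solution of \eqref{gauss} that is independent of $v$ and has $w(0)=c$, $w'(0)=0$. Since $(w'/w)^2+w^2+\mu^2/w^2$ is constant, we have
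\begin{equation}\label{w}
w'^2=(c^2-w^2)(w^2-\mu^2/c^2),\qquad w''=(\nu^2+2H-2w^2)\,w .
\end{equation}
Thus $w$ is an even function on $\R$ with values between $c$ and $\mu/c$.

On the associated immersion $\psi_c$, the vector $E_1$ is constant along $u=0$. Hence the curve $u=0$ lies in a totally geodesic surface, where it has speed $1/c$ and curvature vector $-(c^2-H)N$. As $c\in\cI$, it is a circle, described with angular speed $\nu$. Translations in $v$ preserve $I$ and $II$, so they are induced by ambient isometries, namely the rotations about the axis of this circle. After a congruence,
\begin{equation}\label{rot}
\psi_c=\big(r(u)\cos\nu v,\,-r(u)\sin\nu v,\,x_3(u),\,x_4(u)\big),\qquad r=\frac1{\nu w},
\end{equation}
with $x_3(0)=0$, $x_4(0)>0$, $E_1(0,0)=\be_3$ and $N(0,0)=x_4(0)\be_1-\ep r(0)\be_4$.

For $c>\sqrt\mu$ this Delaunay surface is a nodoid ($H>0$) or a catenoid ($H=0$), with a neck at $u=0$. The value $c=\sqrt\mu$ belongs to $\cI$ only when $\ep=1$, and gives a flat torus.

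\section{Special solutions of the sinh-Gordon equation}\label{sec:sol}

\subsection{A flow of quartic polynomials}

Take $c\in\cI$, a wave number $k>0$ and an amplitude $a$ close to $0$. The polynomial
\[
R(t)=t^2+\frac{k^2-c^2-\mu^2/c^2}{c}\,t+\frac{\mu^2}{c^2-a^2}
\]
has $R(c)=k^2$ when $a=0$. So for small $a$ we can define $\phi:\R\to\R$ and $\sigma>0$ by
\[
\phi'=\sqrt{R(c+a\cos\phi)},\qquad \phi(0)=0,\qquad \phi(\sigma)=\pi .
\]
Both are analytic in $(a,c,k)$, and $\cos\phi(v)$ is even about $v=0$ and about $v=\sigma$. For $a=0$ we have $\phi=kv$ and $\sigma=\pi/k$.

Consider the following system for $\alpha(u)$, $\beta(u)$ and a quartic $P(u,t)=\sum_{j=0}^4p_j(u)t^j$:
\begin{equation}\label{flow}
P_u=(\alpha+\beta t^2)P_t-4\beta tP,\qquad \alpha'=-p_1/2,\qquad \beta'=p_3/2 .
\end{equation}
The terms in $t^5$ cancel, so this is an ordinary differential system in $\R^7$. We solve \eqref{flow}, and then \eqref{ric} for each $v$, with the initial data
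\begin{equation}\label{data}
\alpha(0)=\beta(0)=0,\quad P(0,t)=\big(a^2-(t-c)^2\big)R(t),\quad W(0,v)=c+a\cos\phi(v).
\end{equation}
System \eqref{flow} is Wente's system \cite{W1}, rewritten as a transport equation for the quartic. In this form the verification in \cite[Section 2]{CFM1} takes a few lines.

\begin{lemma}\label{lem:gauss}
On any strip $|u|<L$ where the solution exists, $W$ satisfies \eqref{gauss} and is invariant under $u\mapsto-u$, $v\mapsto-v$ and $v\mapsto2\sigma-v$.
\end{lemma}

\begin{proof}
The symmetries follow from uniqueness. For the first one, note that \eqref{ric} and \eqref{flow} are invariant under $(u,\alpha,\beta)\mapsto(-u,-\alpha,-\beta)$.

By continuity it suffices to prove \eqref{gauss} for $a\neq0$. The function $D=W_v^2-P(u,W)$ vanishes at $u=0$ by \eqref{data}, and $D_u=-4\beta WD$ by \eqref{ric} and \eqref{flow}. Hence $W_v^2=P(u,W)$. Since $W_v$ is analytic and not identically zero, $W_{vv}=\frac12P_t(u,W)$. From this and \eqref{ric},
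\begin{align*}
WW_{vv}-W_v^2&=-p_0-\tfrac12p_1W+\tfrac12p_3W^3+p_4W^4,\\
WW_{uu}-W_u^2&=-\alpha^2-\alpha'W-\beta'W^3+\beta^2W^4 .
\end{align*}
The sum is $-(p_0+\alpha^2)+(p_4+\beta^2)W^4$. Now \eqref{flow} gives $p_0'=\alpha p_1=-2\alpha\alpha'$ and $p_4'=-\beta p_3=-2\beta\beta'$. So $p_0+\alpha^2$ and $p_4+\beta^2$ keep their initial values, which are $-\mu^2$ and $-1$.
\end{proof}

\subsection{Linearization at a double root}

Let $g=g(u;c,k)$ be the solution of the linear problem
\begin{equation}\label{sl}
(w^{-2}g')'+w^{-2}\big(2H+2w^2+\nu^2-k^2\big)g=0,\qquad g(0)=1,\quad g'(0)=0 .
\end{equation}
It is an even function of $u$.

\begin{lemma}\label{lem:beta}
Suppose that $g>0$ on $[-L,L]$. Then the solution with $a=0$ exists for $|u|\leq L$, and there
\begin{equation}\label{beta}
W=w,\qquad \beta=-\frac{g'}{2wg}.
\end{equation}
For all parameters near $(0,c,k)$, the solution exists on a fixed strip slightly wider than $|u|\le L$, has $W>0$, and is analytic in the variables and the parameters.
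\end{lemma}

\begin{proof}
Let $(-L_0,L_0)$ be the maximal interval of existence for $a=0$. There $W$ is independent of $v$, so $W=w$ by Lemma \ref{lem:gauss}. Let a dot denote $\partial_a$ at $a=0$. The initial data for \eqref{flow} are even in $a$, so $\dot\alpha=\dot\beta=0$. Thus \eqref{ric} and \eqref{data} give $\dot W_u=-2\beta w\dot W$ and $\dot W(0,v)=\cos kv$. In other words,
\[
\dot W=f(u)\cos kv,\qquad f'=-2\beta wf,\qquad f(0)=1,\quad f'(0)=0 .
\]
Differentiating \eqref{gauss} with respect to $a$, we get
\[
w(f''-k^2f)-2w'f'+(w''+4w^3)f=0 .
\]
By \eqref{w} this is \eqref{sl}. Hence $f=g$, and \eqref{beta} holds for $|u|<L_0$.

If $L_0\leq L$, then $W$, $\beta$ and $\alpha=-w'-\beta w^2$ are bounded on $(-L_0,L_0)$ by \eqref{beta}. So are the coefficients of $P$, whose equation is linear, and this contradicts maximality. The last assertion is the analytic dependence on initial data, since $|W(0,v)-c|\leq|a|$ for all $v$.
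\end{proof}

\section{Critical catenoids and nodoids}\label{sec:rot}

\subsection{The free boundary piece}

For any immersion $\psi$ put $h=-\ip{\psi}{\be_4}$. In terms of the distance $d$ to $\be_4$, this is $-\cos d$ if $\ep=1$ and $\cosh d$ if $\ep=-1$. In both cases $h$ increases with $d$.

\begin{proposition}\label{pro:tau}
There is an analytic function $\tau:\cI\to(0,\infty)$ such that, on $\psi_c$:
\begin{enumerate}
\item $h'>0$ on $(0,\tau]$.
\item $(wx_3)'$ is positive on $(-\tau,\tau)$ and has a simple zero at $\tau$.
\item $\psi_c$ induces an embedding of $[-\tau,\tau]\times(\R/\tfrac{2\pi}{\nu}\Z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\zeta=-\ip{N}{\be_4}$ and $\xi=w^2h'=-\ip{wE_1}{\be_4}$. By \eqref{frame}, $(wE_1)_u-w(E_2)_v=2w^2N$. Since $E_2\perp\be_4$ and $N_u=-\kappa_1\psi_u$, we obtain
\begin{equation}\label{xi}
\xi'=2w^2\zeta,\qquad \zeta'=-(1+Hw^{-2})\,\xi,\qquad \xi(0)=0,\quad\zeta(0)=r(0)>0 .
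\end{equation}
In particular $\zeta$ is even. If $\zeta$ were positive on $[0,\infty)$, then $\xi$ would increase and $\zeta'\leq-\xi(1)<0$ on $[1,\infty)$, which is absurd. So $\zeta$ has a first positive zero $\tau$, and $\xi>0$ on $(0,\tau]$. This gives (1). It also gives $\zeta'(\tau)<0$, so $\tau$ is analytic in $c$.

Along $v=0$, the vectors $\psi,E_1,N$ form an orthonormal basis of $\{x_2=0\}$. Hence $N$ is, up to a fixed sign, the Euclidean or Lorentzian cross product of $\psi$ and $E_1$. Its last component gives $\zeta=w(rx_3'-r'x_3)$, where the sign is read off at $u=0$. As $r=1/(\nu w)$, this says that $(wx_3)'=\nu w\zeta$, which proves (2). Finally, $r>0$ and $x_3/r=\nu wx_3$ is strictly increasing on $[-\tau,\tau]$, which proves (3).
\end{proof}

\subsection{The principal Neumann eigenvalue}

For $c\in\cI$ and $\tau=\tau(c)$, let
\[
\lambda(c)=\max_{f\in H^1(0,\tau)\setminus\{0\}}\ \frac{\int_0^\tau w^{-2}\big((2H+2w^2)f^2-f'^2\big)\,du}{\int_0^\tau w^{-2}f^2\,du}.
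\]
Taking $f=1$ gives a lower bound, and dropping $f'^2$ gives an upper bound:
\begin{equation}\label{bounds}
2H+2\Big(\frac1\tau\int_0^\tau w^{-2}\,du\Big)^{-1}\ \leq\ \lambda\ \leq\ 2H+2\max w^2 .
\end{equation}
In particular $\lambda>0$. We define
\begin{equation}\label{theta0}
k_0(c)=\sqrt{\nu^2+\lambda},\qquad \Theta_0(c)=\frac{\nu}{k_0}=\Big(1+\frac{\lambda}{\nu^2}\Big)^{-1/2}\in(0,1).
\end{equation}

\begin{lemma}\label{lem:k}
For $k=k_0(c)$ we have $g>0$ on $[-\tau,\tau]$, $g'(\tau)=0$ and $\partial_kg'(\tau)>0$. The functions $k_0$ and $\Theta_0$ are analytic on $\cI$.
\end{lemma}

\begin{proof}
By Sturm--Liouville theory, the maximum is attained at a positive function $f$ with $f'(0)=f'(\tau)=0$, and no other Neumann eigenvalue has a positive eigenfunction. The equation satisfied by $f$ is that of \eqref{sl} with $k=k_0$, so $g=f/f(0)$. Differentiating \eqref{sl} in $k$ gives $\big(w^{-2}(g\,\partial_kg'-g'\,\partial_kg)\big)'=2kw^{-2}g^2$. Integration over $[0,\tau]$ shows that $\partial_kg'(\tau)>0$.

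Thus $g'(\tau(c);c,k)=0$ can be solved locally for $k$ as an analytic function of $c$. Along this solution $g$ stays positive on $[0,\tau]$, so the solution is $k_0(c)$.
\end{proof}

\subsection{The interval of periods}

We define $\cJ\subset(0,1)$ as the interior of the interval $\{\Theta_0(c):c\in\cI,\ c>\sqrt\mu\}$.

\begin{proposition}\label{pro:range}
If $\ep=-1$, then $\cJ\supset(0,1/\sqrt3)$. If $\ep=1$, then for some $\delta>0$
\[
\cJ\supset\big(q_0-\delta,\ \max\{q_0,1/\sqrt3\}\big),\qquad\text{where } q_0=\sqrt{\frac{\mu-H}{2\mu}} .
\]
\end{proposition}

\begin{proof}
For $c>\sqrt\mu$ we have $\max w=c$. By \eqref{nu} and \eqref{bounds}, $\limsup_{c\to\infty}\lambda/\nu^2\leq2$, so
\begin{equation}\label{inf}
\liminf_{c\to\infty}\Theta_0(c)\geq1/\sqrt3 .
\end{equation}

Let $\ep=-1$, so that $\cI\subset(\sqrt\mu,\infty)$. As $c\to\sqrt{H+1}$ we have $\nu\to0$, while $\lambda\geq2H>0$. Hence $\Theta_0\to0$, and the claim follows from \eqref{inf}.

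Let $\ep=1$ and $c_*=\sqrt\mu\in\cI$. By \eqref{inf}, it suffices to show that $\Theta_0(c_*)=q_0$ and $\Theta_0'(c_*)<0$. At $c_*$ we have $w\equiv c_*$, so both bounds in \eqref{bounds} equal $2(\mu+H)$. Also, $\nu^2$ attains there its minimum $2(\mu-H)$. Thus $\Theta_0(c_*)=q_0$, and it remains to see that $\lambda'(c_*)>0$.

At $c_*$, \eqref{xi} gives $\zeta''=-2(\mu+H)\zeta$, so $\tau=\pi/\sqrt{8(\mu+H)}$ and $2\sqrt\mu\,\tau<\pi$. Linearizing \eqref{gauss} gives $\partial_cw=\cos(2\sqrt\mu\,u)$. The variation of $\tau$ does not affect the mean of a constant function, and so
\[
\frac{d}{dc}\Big|_{c_*}\ \frac1\tau\int_0^\tau w^{-2}\,du=-\frac{2}{c_*^3\,\tau}\int_0^\tau\cos(2\sqrt\mu\,u)\,du<0 .
\]
Therefore the lower bound in \eqref{bounds} has positive derivative at $c_*$. It agrees with $\lambda$ at $c_*$, so $\lambda'(c_*)>0$.
\end{proof}

\section{Free boundary minimal and CMC annuli}\label{sec:proof}

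\subsection{Proof of Theorem \ref{th:1}}

Fix $q=m/n\in\cJ$ in lowest terms; note that $n\geq2$. The analytic function $\Theta_0-q$ takes both signs on $\cI\cap(\sqrt\mu,\infty)$, so it changes sign at an isolated zero $c_0>\sqrt\mu$. From now on $(a,c,k)$ is close to $(0,c_0,k_0(c_0))$.

By Lemmas \ref{lem:gauss}, \ref{lem:beta} and \ref{lem:k}, $W$ is a positive solution of \eqref{gauss} on a fixed strip wider than $|u|\leq\tau(c_0)$. Let $\psi$ be the associated immersion whose frame $(\psi,E_1,E_2,N)$ at $(0,0)$ is that of $\psi_c$. It is analytic in $(u,v,a,c,k)$, and $\psi=\psi_c$ when $a=0$.

\medskip
\noindent\textbf{First step: symmetries and the period map.}
By Lemma \ref{lem:gauss}, $W_u=0$ on $u=0$, and $W_v=0$ on $v=0$ and $v=\sigma$. So by \eqref{frame}, $E_1=\be_3$ along $u=0$, $E_2=-\be_2$ along $v=0$, and $E_2$ is a constant vector $\bb\perp\be_3$ along $v=\sigma$. The three reflections of Lemma \ref{lem:gauss} preserve $I$ and $II$, so they are induced by ambient isometries. Their action on the frame at a fixed point shows that these are the reflections in $\be_3^\perp$, $\be_2^\perp$ and $\bb^\perp$.

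For $a=0$, \eqref{rot} gives $\bb=-\sin(\pi\nu/k)\,\be_1-\cos(\pi\nu/k)\,\be_2$, where $0<\nu/k<1$. Hence for all our parameters
\[
\bb=-\sin(\pi\Theta)\,\mathbf f-\cos(\pi\Theta)\,\be_2,
\]
where $\Theta=\Theta(a,c,k)\in(0,1)$ and the unit vector $\mathbf f\in\operatorname{span}\{\be_1,\be_4\}$ are analytic, and equal $\nu/k$ and $\be_1$ when $a=0$. We compose $\psi$ with the rotation or boost of $\operatorname{span}\{\be_1,\be_4\}$ that takes $\mathbf f$ to $\be_1$, and so assume $\mathbf f=\be_1$. Composing the last two reflections, we get
\begin{equation}\label{per}
\psi(u,v+2\sigma)=\cR\,\psi(u,v),
\end{equation}
where $\cR$ is the rotation of angle $-2\pi\Theta$ in the $(x_1,x_2)$-plane.

\medskip
\noindent\textbf{Second step: the free boundary condition.}
Consider the following equations in the unknowns $(T,k)$:
\begin{equation}\label{fb}
\beta(T)=0,\qquad \ip{(W\psi)_u(T,0)}{\be_3}=0 .
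\end{equation}
For $a=0$ their left-hand sides are $-g'/(2wg)$ and $(wx_3)'$, evaluated at $T$. Both vanish at $(T,k)=(\tau(c),k_0(c))$. There the first has non-zero $k$-derivative, by Lemma \ref{lem:k}. The second does not depend on $k$ and has non-zero $T$-derivative, by Proposition \ref{pro:tau}. So the implicit function theorem solves \eqref{fb} by analytic functions $T(a,c)$, $k(a,c)$, with $T(0,c)=\tau(c)$ and $k(0,c)=k_0(c)$.

When \eqref{fb} holds, the vector of Lemma \ref{lem:sph} along $u=T$ is
\[
M=E_1-\alpha\psi=(W\psi)_u .
\]
It is constant, non-zero, and orthogonal to $E_2$ and $N$. Taking $v=0$ and $v=\sigma$ gives $M\perp\be_2,\bb$, and \eqref{fb} gives $M\perp\be_3$. Thus $M$ is a multiple of $\be_4$, and
\begin{equation}\label{orth}
h_v=0,\qquad \ip{N}{\be_4}=0\qquad\text{along }u=T .
\end{equation}
By reflection in $\bS$ the same holds along $u=-T$, with the same value of $h$.

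\medskip
\noindent\textbf{Third step: closing the period.}
The analytic function $F(a,c)=\Theta(a,c,k(a,c))-q$ satisfies $F(0,c)=\Theta_0(c)-q$, which has an isolated zero at $c_0$. We apply the Weierstrass preparation theorem and Puiseux's theorem \cite[Chapters 6 and 7]{F}. They provide an integer $\ell\geq1$ and finitely many holomorphic germs $c_j(\eta)$, with $c_j(0)=c_0$, such that for small $\eta$ the complex zeros of $F(\eta^\ell,\cdot)$ near $c_0$ are the numbers $c_j(\eta)$.

Since $F(0,\cdot)$ changes sign at $c_0$, one of these zeros is real for each small $\eta>0$. So some $c_j$ is real along a sequence $\eta\to0^+$, and hence for all small real $\eta$, by analyticity. We now set
\[
a=\eta^\ell,\qquad c=c_j(\eta),\qquad k=k(a,c),\qquad T=T(a,c).
\]
Then $\Theta=m/n$, and $\psi$ has period $2n\sigma$ in $v$ by \eqref{per}. We define $\A_q(\eta)$ as the immersion
\[
X_\eta:[-1,1]\times(\R/2\pi\Z)\to\M^3(\ep),\qquad X_\eta(s,\theta)=\psi(Ts,\,n\sigma\theta/\pi).
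\]
It is analytic in $(s,\theta,\eta)$, and
\begin{equation}\label{X0}
X_0(s,\theta)=\psi_{c_0}(\tau s,\,m\theta/\nu).
\end{equation}

\medskip
\noindent\textbf{Fourth step: properties of the annuli.}
Let $\eta\geq0$ be small. Item (2) was proved in the first step. Item (4) follows from \eqref{X0} and Proposition \ref{pro:tau}, and item (6) from Lemma \ref{lem:sph}.

By \eqref{orth}, $h$ takes a single value $h_\eta$ on the boundary of $\A_q(\eta)$. For $\eta=0$, Proposition \ref{pro:tau} shows that $h$ has positive outward derivative on the boundary and is less than its boundary value in the interior. Both properties persist for small $\eta$: use the derivative on a fixed collar of the boundary, and uniform convergence on the rest. So the interior of $\A_q(\eta)$ lies in the interior of the geodesic ball $\bB=\{x:-\ip{x}{\be_4}\leq h_\eta\}$. The annulus meets $\partial\bB$ orthogonally by \eqref{orth}. This proves (1).

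Likewise, the coordinate $x_3$ vanishes on $s=0$ for every $\eta$. For $\eta=0$ it has positive $s$-derivative there, and it has the sign of $s$ everywhere by Proposition \ref{pro:tau}. So it has the sign of $s$ for small $\eta$ too, and $\bS\cap\A_q(\eta)$ is the curve $\Gamma=X_\eta(0,\cdot)$. Being the fixed set of a reflection, $\Gamma$ is a geodesic of the annulus. It is $C^1$-close to a circle about $\be_4$ described $m$ times clockwise. Its rotation index, computed as in \cite{CFM2} after stereographic projection from $-\be_4$, is therefore $-m$. This proves (3).

It remains to prove (5). The mirrors $\be_2^\perp$ and $\bb^\perp$ are orthogonal to $\bS$ and make an angle $\pi m/n$. So the three reflections generate the group $G\cong D_n\times\Z_2$ described in (5). Let $\eta>0$, and let $\Phi$ be an ambient isometry that preserves the image $A$ of $X_\eta$. We show that $\Phi\in G$.

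The tangent cone of $A$ contains a plane at each point of $A\setminus\partial\bB$. At a point of $\partial\bB$ it does not, being a finite union of half-planes that enter $\bB$ transversally. So $\Phi$ permutes the two boundary curves $\gamma_\pm\subset\{\pm x_3>0\}$. These are mirror images of each other, so the integrals of the position vector over $\gamma_+$ and $\gamma_-$, with respect to length, differ by a non-zero multiple of $\be_3$. As $\Phi$ is linear, $\Phi\be_3=\pm\be_3$.

Hence $\Phi$ preserves the closed analytic curve $\Gamma$. The curvature of $\Gamma$ in $\bS$ is $|\kappa_2|=(c+a\cos\phi)^2-H$, which is maximal exactly for $v\in2\sigma\Z$. So $\Phi$ permutes the $n$ points $\cR^j\psi(0,0)$. Their sum is a positive multiple of $\be_4$, so $\Phi\be_4=\be_4$. Then $\Phi$ acts on the $(x_1,x_2)$-plane as one of the $2n$ orthogonal maps that preserve $n$ equally spaced points of a circle. Thus $\Phi\in G$.

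In particular $\A_q(\eta)$ is not rotational. It is not even part of a rotational surface: as $a>0$ and $c_0>\sqrt\mu$, the function $W$ is constant along neither family of curvature lines. \qed

\subsection{Proof of Theorem \ref{th:2}}

If $\ep=-1$, then $1/n\in(0,1/\sqrt3)\subset\cJ$ for all $n\geq2$. If $\ep=1$, Proposition \ref{pro:range} gives $1/n\in\cJ$ whenever $q_0\leq1/n\leq1/2$. The condition $q_0\leq1/2$ means $\mu\leq2H$, that is, $H\geq1/\sqrt3$.

If $m=1$, then $X_0$ is an embedding by \eqref{X0} and Proposition \ref{pro:tau}. Embeddings of a compact manifold with boundary form a $C^1$-open set, so $X_\eta$ is an embedding for small $\eta$. \qed

\section{Complements}\label{sec:comp}

In \cite{CFM2} the critical pieces in $\Sp^3$ are also shown to lie in an open hemisphere, in one case by a residue computation. This too can be read from \eqref{xi}.

\begin{proposition}
If $\ep=1$, the radius of $\bB(q,\eta)$ is less than $\pi/2$ for small $\eta$.
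\end{proposition}

\begin{proof}
It suffices to show that $x_4(\tau)>0$ for $c>\sqrt\mu$. By \eqref{w}, $w$ decreases from $c$ to $\mu/c$ on an interval $[0,u_1]$, and the substitution $t=w^2$ gives $\int_0^{u_1}w\,du=\pi/2$. Suppose that $\tau\geq u_1$. On $[0,u_1)$ the function $y=\xi/(w\zeta)\geq0$ satisfies $y'\geq w(2+y^2)$, by \eqref{xi} and $w'\leq0$. Then $(\arctan y)'>w$, so $\arctan y$ exceeds $\pi/2$ near $u_1$, which is absurd. Thus $\tau<u_1$ and $w'(\tau)<0$. By \eqref{frame}, the relation $\ip{(E_2)_v}{\be_4}=0$ at $u=\tau$ reads $x_4=-w'\xi/w$, which is positive.
\end{proof}

\begin{theorem}\label{th:3}
Theorems \ref{th:1} and \ref{th:2} also hold for $\ep=-1$ and $0<H\leq1$. For $\ep=1$, the bound $1/\sqrt3$ in Theorem \ref{th:2} can be replaced by a smaller number.
\end{theorem}

\begin{proof}
Let $\ep=-1$ and $0<H\leq1$. Read $\mu^2$ as the number $H^2-1\leq0$, and omit the condition $c>\sqrt\mu$. The positivity of $\mu^2$ and that condition were used only to know that $w$ is non-constant, at most $c$, and positive on all of $\R$.

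Let now $(-L,L)$ be the maximal interval where $w>0$. By \eqref{w}, $w''(0)<0$, $w\leq c$ and $w'$ is bounded. So either $L=\infty$ or $w=O(L-u)$, and in both cases $\int_0^Lw^{-2}du=\infty$. While $\zeta>0$, the function $\xi$ increases and $\zeta'\leq-Hw^{-2}\xi$. Hence $\zeta$ again has a first zero $\tau<L$. The rest of the proof only involves a neighborhood of $[-\tau,\tau]$, and is unchanged.

Let $\ep=1$. For $H=1/\sqrt3$, Proposition \ref{pro:range} gives some $c>\sqrt\mu$ with $\Theta_0(c)<1/2$. Both inequalities persist for nearby $H$, because $w$, $\tau$ and $\lambda$ are continuous in $H$. By \eqref{inf}, $1/2\in\cJ$ for those $H$.
\end{proof}

\end{document}
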